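# A short proof of Rumanov's Lax-pair theorem for even β

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rumanov showed that the 2×2 Lax pairs of a Fokker–Planck equation are governed by two nonlinear PDEs. For the soft edge of β-ensembles with even β, he solved these PDEs by a constrained Calogero–Painlevé system of β/2 particles. We give short, self-contained proofs of both results. The first is read off from one 2×2 matrix. The second, including the consistency of the constraints, is read off from three Laurent coefficients of one rational function.

## 1. The theorems

Throughout, $\kappa\ne0$ is a constant, **a prime means $\partial_x$, and a dot means $\kappa\partial_t$**. Functions are complex-valued and smooth on a rectangle in the $(t,x)$-plane. The proofs apply equally to holomorphic functions on a bidisc. A label such as (R3.30) refers to an equation of Rumanov's paper [1].

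### General Fokker–Planck equations

Let $\sigma,v,\alpha$ be functions of $(t,x)$, with $\sigma$ nowhere zero, and consider

$$\dot F+\sigma F''+vF'+\alpha F=0. \tag{1}$$

A *Lax pair* consists of matrices

$$L=\begin{pmatrix}L_1&L_+\\L_-&L_2\end{pmatrix},\quad B=\begin{pmatrix}B_1&B_+\\B_-&B_2\end{pmatrix}\quad\text{with}\quad \partial_tL-B'+[L,B]=0. \tag{2}$$

Equivalently, the system $\Psi'=L\Psi$, $\partial_t\Psi=B\Psi$ has a solution with any prescribed value at any given point. We call $(L,B)$ a *Lax pair for* (1) if $L_+$ is nowhere zero and the first component of every solution $\Psi$ satisfies (1). Put

$$b_+=\frac{B_+}{L_+},\qquad b_1=b_+L_1-B_1,\qquad a=-\frac{\kappa b_++v}{\sigma},\qquad c=\frac{\kappa b_1-\alpha}{\sigma}.$$

Rumanov's *governing system* (R2.24), (R2.23) is the following closed system for $b_+$ and $b_1$:

$$\partial_ta=(b_+'+ab_+-2b_1)', \tag{G1}$$

$$\partial_tc+b_1''-ab_1'-b_+c'-2b_+'c=0. \tag{G2}$$

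**Theorem 1** (the first main result of [1]). *Every Lax pair for (1) gives a solution $(b_+,b_1)$ of the governing system. Conversely, given a solution $(b_+,b_1)$, any $L_1$ and any nowhere-zero $L_+$, there is exactly one Lax pair for (1) with these data. Its other entries are given by*

$$\begin{aligned}
B_+&=b_+L_+, & B_1&=b_+L_1-b_1,\\
\operatorname{tr}L&=a-L_+'/L_+, & \operatorname{tr}B&=b_+'+ab_+-2b_1-\partial_tL_+/L_+,\\
L_+L_-&=c+aL_1-L_1^2-L_1',\qquad & L_+B_-&=B_+L_-+B_1'-\partial_tL_1.
\end{aligned} \tag{3}$$

### Quantum Painlevé II

Now take $\sigma=1$, $\alpha=0$ and $v=t-x^2$:

$$\dot F+F''+(t-x^2)F'=0. \tag{4}$$

For $\kappa=\beta/2$ this is the rescaled soft-edge equation of Bloemendal and Virág [2].

Let $U,Q_1,\dots,Q_N$ be functions of $t$, with the $Q_k$ pairwise distinct at each time. Put

$$p_k=\dot Q_k,\qquad Q_{kj}=Q_k-Q_j,\qquad \tau=\prod_{k=1}^N(x-Q_k),\qquad P=\frac{\tau'}{\tau}=\sum_{k=1}^N\frac1{x-Q_k},$$

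$$f=\kappa x-\frac{t^2}{2}-U-\frac{\dot\tau}{\tau}+vP-P'-P^2. \tag{5}$$

For $1\le k\le N$ define

$$\begin{aligned}
E_0&=\dot U+\sum_jQ_j^2,\\
E_k&=\dot p_k+2Q_k(t-Q_k^2)-(\kappa-2)+\sum_{j\ne k}\frac{8}{Q_{kj}^3},\\
I_k&=\frac{p_k^2}{2}+tQ_k^2-\frac{Q_k^4}{2}-(\kappa-2)Q_k+U-\sum_{j\ne k}\left(\frac{p_k+p_j}{Q_{kj}}+\frac{2}{Q_{kj}^2}\right)+\sum_{j\ne k}\sum_{l\ne k,j}\frac{2}{Q_{kj}Q_{jl}}.
\end{aligned}$$

The *equations of motion* $E_0=\dots=E_N=0$ are (R3.27) and (R3.29). The *constraints* $I_1=\dots=I_N=0$ are (R3.30). The Jacobian $J=(\partial I_k/\partial p_j)$ has entries

$$J_{kk}=p_k-\sum_{j\ne k}Q_{kj}^{-1},\qquad J_{kj}=-Q_{kj}^{-1}\quad(j\ne k).$$

**Theorem 2** (the second main result of [1], with its explicit Lax pair).

**(a) Solution.** *Let $b_+=-P/\kappa$. Then $(b_+,b_1)$ solves the governing system of (4), away from the poles, if and only if $N=\kappa$ and $b_1=f/(2\kappa)$ for a function $U$ such that the equations of motion and the constraints hold.*

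*In the remaining parts, $N=\kappa$ is any positive integer.*

**(b) Consistency.** *For arbitrary functions $U,Q_1,\dots,Q_\kappa$ as above,*

$$\dot I_k=2\sum_{j\ne k}\frac{I_k-I_j}{Q_{kj}^2}+E_0+\sum_{j=1}^{\kappa}J_{kj}E_j. \tag{6}$$

*Along any solution of the equations of motion, $\sum_kI_k$ is constant, and the constraints hold at all times if they hold at one time. Conversely, if the constraints and $E_0=0$ hold identically, then $E_1=\dots=E_\kappa=0$ wherever $\det J\neq0$.*

**(c) Existence and independence.** *For any initial time and any distinct initial positions, the constraints have a solution $(p_1,\dots,p_\kappa,U)$ with $\det J\ne0$. Thus (a) gives a $(\kappa+1)$-parameter family of local solutions for every even $\beta=2\kappa$.*

**(d) The Lax pair.** *Take a solution as in (a), a nowhere-zero function $\phi(t)$, and*

$$L_+=\phi\tau,\qquad L_1=-\frac v2-\frac12\sum_k\Big(p_k-\sum_{j\ne k}\frac2{Q_{kj}}\Big)\prod_{j\ne k}\frac{x-Q_j}{Q_{kj}}. \tag{7}$$

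*Then (3) defines a Lax pair that is polynomial in $x$, with*

$$B_+=-\frac{\phi\tau'}{\kappa},\qquad \operatorname{tr}L=x^2-t,\qquad \operatorname{tr}B=-x+\frac1\kappa\Big(\frac{t^2}2+U-\frac{\dot\phi}{\phi}\Big). \tag{8}$$

*The first component of every solution $\Psi$ satisfies (4).*

## 2. Previous work and what is new

Both theorems are due to Rumanov [1]. The governing system goes back to Bluman and Cole [3] for the heat equation. Popovych [4] treats the corresponding determining equations for general linear parabolic equations, and Zabrodin and Zotov [5] use a related approach with traceless Lax pairs.

The only earlier proof for all even β that I know is the one in [1]. The papers [6, 7, 8] develop the case β = 6. Bertola, Cafasso and Rubtsov [9] quote Rumanov's theorem and construct a different Lax pair, of size $2N\times2N$, for the particle system.

The contribution of this note is a simpler proof. It removes the three long computations of [1].

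| Step | In [1] | Here |
|---|---|---|
| Governing system | Elimination among six equations, using five auxiliary functions, (R2.7)–(R2.23) | The single matrix (9) |
| Particle equations | Products of partial fractions, (R3.12)–(R3.24), then a conversion in Appendix B | The equations are the coefficients in (13) |
| Consistency | Differentiation and rearrangement of many-particle sums, (A1)–(A13) in Appendix A | The one-line local identity (11) |

The argument also gives the exact evolution law (6) and shows that the constraints can be satisfied. In addition it proves polynomiality for all κ. That property is announced in [1] with its proof deferred, and is worked out for κ = 3 in [6].

Two ideas are borrowed. The passage from a 2×2 system to companion form is classical. The elimination among three Laurent coefficients is due to Arbarello, Krichever and Marini; see Krichever [10, Lemmas 2.1 and 2.2] and also [11]. There it relates the Calogero–Moser equations to meromorphic solutions of a heat equation with a potential. Here we apply it to a rational function that is not assumed to be a solution, and it yields the propagation of the constraints.

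No result from these papers is assumed. We use only the basic existence and uniqueness theory of ODEs and compatible linear systems, and the implicit function theorem.

## 3. Proof of Theorem 1

Fix $L_1$ and $L_+$, and let $g=\begin{pmatrix}1&0\\L_1&L_+\end{pmatrix}$. The invertible substitution $\Psi\mapsto g\Psi$ preserves compatibility and the first component $F$. It replaces $(L,B)$ by the pair $(L^0,B^0)$ defined by

$$gL=L^0g-g',\qquad gB=B^0g-\partial_tg.$$

The first rows of $L$ and $B$ are $(0,1)g$ and $(-b_1,b_+)g$. So the first rows of $L^0$ and $B^0$ are $(0,1)$ and $(-b_1,b_+)$, and it suffices to classify the Lax pairs for (1) with these first rows.

For such a pair the solution vector is $(F,F')^T$, and $\partial_tF=b_+F'-b_1F$. Equation (1) therefore reads $F''=cF+aF'$. Since $(F,F')$ can take any value at any point, (1) holds for all solutions exactly when the second row of $L^0$ is $(c,a)$. Hence the pairs we seek are the compatible pairs of the form

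$$L^0=\begin{pmatrix}0&1\\c&a\end{pmatrix},\qquad B^0=b_+L^0-b_1\mathbf 1+\begin{pmatrix}0&0\\\mu&\nu\end{pmatrix},$$

with $\mu,\nu$ unknown. For these matrices, $\partial_tL^0-(B^0)'+[L^0,B^0]$ equals

$$\begin{pmatrix}\mu+b_1'&\nu-b_+'\\[2pt] \partial_tc-(b_+c)'-\mu'+a\mu-c\nu\quad&\partial_ta-(b_+a)'+b_1'-\nu'-\mu\end{pmatrix}. \tag{9}$$

The first row vanishes exactly when $\mu=-b_1'$ and $\nu=b_+'$. The vanishing of the second row is then (G2) and (G1). This proves necessity, existence and uniqueness.

The first line of (3) restates the definitions. The second follows by taking traces in $L=g^{-1}L^0g-g^{-1}g'$ and in its analogue for $B$. The third consists of the $(2,1)$ entry of $gL=L^0g-g'$ and the $(1,1)$ entry of (2). ∎

## 4. Proof of Theorem 2

### Reduction to one rational function

With $b_+=-P/\kappa$ we have $a=P-v$ and $c=\kappa b_1$. Multiplied by κ, equation (G1) becomes

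$$(\dot\tau/\tau-\kappa x)'=(vP-P'-P^2-2\kappa b_1)'.$$

This says exactly that $2\kappa b_1=f$, with $U(t)$ as the constant of integration. Equation (G2) then becomes $R=0$, where

$$R:=\dot f+f''+vf'+2P'f.$$

We study this rational function of $x$ for arbitrary $U,Q_1,\dots,Q_N$, without assuming any equations.

### Three Laurent coefficients

Fix $k$ and write

$$Q=Q_k,\qquad p=p_k,\qquad z=x-Q,\qquad w=t-Q^2,\qquad s_n=\sum_{j\ne k}Q_{kj}^{-n}.$$

Then $\dot z=-p$, $\dot w=\kappa-2Qp$, and

$$v=w-2Qz-z^2,\qquad P=z^{-1}+s_1-s_2z+s_3z^2+O(z^3).$$

Since $P'+P^2=\tau''/\tau$, the poles of $f$ are at most simple. Writing $f=\sum_{n\ge-1}f_n(t)z^n$, we get

$$R=\sum_n\dot f_nz^n+\sum_n(n+1)(n-2)f_nz^{n-2}+(v-p)f'+\big(-2s_2+4s_3z+O(z^2)\big)f.$$

The key point is that $(n+1)(n-2)$ vanishes at $n=-1$ and at $n=2$. So $R=\sum_n R_nz^n$ has no triple pole, and $f_2$ does not enter $R_0$:

$$\begin{aligned}
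R_{-2}&=(p-w)f_{-1}-2f_0,\\
R_{-1}&=\dot f_{-1}+2(Q-s_2)f_{-1}-2f_1,\\
R_0&=\dot f_0+(1+4s_3)f_{-1}-2s_2f_0-(p-w)f_1.
\end{aligned} \tag{10}$$

Eliminating $f_0$ and $f_1$ from these three lines gives

$$\dot R_{-2}-2s_2R_{-2}-(p-w)R_{-1}+2R_0=\big(\dot p-\dot w-2Q(p-w)+2+8s_3\big)f_{-1}=E_kf_{-1}. \tag{11}$$

### Proof of (a)

Put $\eta=\sum_{j\ne k}(p_j-p)/Q_{kj}$. The expansions needed in (5) are

$$-\frac{\dot\tau}{\tau}=pP+\sum_{j\ne k}\frac{p_j-p}{z+Q_{kj}}=pP+\eta-\dot s_1z+O(z^2),$$

$$P'+P^2=2s_1z^{-1}+s_1^2-3s_2+(4s_3-2s_1s_2)z+O(z^2).$$

They give

$$\begin{aligned}
f_{-1}&=p+w-2s_1,\\
f_0&=(\kappa-2)Q-\tfrac12t^2-U+\eta+(p+w)s_1-s_1^2+3s_2,\\
f_1&=\kappa-1-\dot s_1-2Qs_1-s_2f_{-1}-4s_3.
\end{aligned} \tag{12}$$

Substituting in the first two lines of (10), we find

$$\begin{aligned}
\tfrac12R_{-2}&=\tfrac12(p^2+t^2-w^2)-(\kappa-2)Q+U-(\eta+2ps_1)-2s_2+(s_1^2-s_2)=I_k,\\
R_{-1}&=\dot p+2Qw-(\kappa-2)+8s_3=E_k.
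\end{aligned}$$

To recognise $I_k$, note that its double sum equals $s_1^2-s_2$, because

$$\frac1{Q_{kj}Q_{jl}}+\frac1{Q_{kl}Q_{lj}}=\frac1{Q_{kj}Q_{kl}}.$$

As $x\to\infty$, formula (5) gives

$$f=(\kappa-N)x-\Big(\frac{t^2}2+U+\sum_jQ_j\Big)+\frac1x\sum_j(p_j+t-Q_j^2)+O(x^{-2}).$$

Hence $R=\dot f+vf'+O(x^{-1})=(N-\kappa)x^2-E_0+O(x^{-1})$. A rational function is the sum of its polynomial part and its principal parts, so

$$\boxed{\,R=(N-\kappa)x^2-E_0+\sum_{j=1}^N\left(\frac{2I_j}{(x-Q_j)^2}+\frac{E_j}{x-Q_j}\right).} \tag{13}$$

Thus $R=0$ if and only if $N=\kappa$ and all of $E_0,E_j,I_j$ vanish. This proves (a).

### Proof of (b)

For $N=\kappa$, the constant term of (13) at $x=Q_k$ is

$$R_0=-E_0+\sum_{j\ne k}\left(\frac{2I_j}{Q_{kj}^2}+\frac{E_j}{Q_{kj}}\right).$$

Insert this in (11), together with $R_{-2}=2I_k$, $R_{-1}=E_k$ and $f_{-1}=p+w-2s_1$. After division by 2, the result is (6).

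Under the equations of motion, (6) is a homogeneous linear ODE for $(I_1,\dots,I_\kappa)$. A solution that vanishes once therefore vanishes identically. The right-hand sides sum to zero by antisymmetry, so $\sum_kI_k$ is constant.

If instead $E_0$ and all the $I_k$ vanish identically, (6) reads $\sum_jJ_{kj}E_j=0$. This gives the converse.

### Proof of (c)

Fix $t$ and distinct $Q_k$, and set $U=-1/(2\varepsilon^2)$ and $p_k=y_k/\varepsilon$. Then

$$2\varepsilon^2I_k=y_k^2-1+\varepsilon\cdot(\text{a polynomial in }\varepsilon\text{ and }y).$$

Apply the implicit function theorem at $\varepsilon=0$, $y=(1,\dots,1)$. For small $\varepsilon\ne0$ it gives a solution of the constraints with $\det J\ne0$.

Near this point, the κ constraints cut out a manifold of dimension $\kappa+1$ in the space of initial data $(Q,p,U)$. Solve the equations of motion from any point of this manifold. By (b) the constraints persist, so (a) applies.

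### Proof of (d)

By (a) and Theorem 1, formulas (3) and (7) define a Lax pair for (4) away from the zeros of $\tau$. Substituting (5) in (3) gives (8). All entries are rational in $x$, with possible poles only at the $Q_k$. It remains to exclude these poles.

By (7) and (12), $L_1(Q_k)=-f_{-1}/2$. Hence $\kappa B_1=-PL_1-f/2$ has no poles. By (8), all entries other than $L_-$ and $B_-$ are therefore polynomials. So is

$$L_+L_-=-\kappa B_1-vL_1-L_1^2-L_1',$$

and thus the poles of $L_-$ are at most simple. The $(2,1)$ entry of (2) is

$$B_-'=\partial_tL_-+(L_2-L_1)B_-+(B_1-B_2)L_-. \tag{14}$$

Suppose that, at some time, $L_-$ has a pole at $Q_k$. Since $B_+(Q_k)\ne0$, the last formula in (3) gives $B_-$ a pole of order exactly 2. The left side of (14) then has a pole of order 3, while the right side has order at most 2. This is impossible, so $L_-$ is a polynomial.

Any pole of $B_-$ would now again make the left side of (14) more singular than the right. So $B_-$ is a polynomial too. Finally, (2) and (4) extend to the zeros of $\tau$ by continuity. ∎

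## 5. Remarks on the statement

**The meaning of "first integrals".** In [1] the equations $I_k=0$ are called first integrals. What is needed there, and what is true, is that the flow preserves this system of equations. Formula (6) shows that the individual functions $I_k$ need not be constant off their common zero set. For κ = 2, for instance, $\dot I_1=2(I_1-I_2)/Q_{12}^2$. Their sum, which is κ times the left side of (R3.31), is always constant. By (a), the constraints cannot be omitted from the theorem.

**The condition $\det J\ne0$.** This condition is not stated in [1], but the converse in (b) fails without it. For κ = 1 and $Q_1\equiv U\equiv0$ we have $I_1=E_0=0$ and $E_1=1$. Parts (a) and (d), and the preservation of the constraints, do not need it.

**Scope.** Like the results proved in [1], these theorems concern the differential equations (1) and (4). They do not single out the solution that satisfies the Tracy–Widom boundary conditions. For that separate problem see [7, 8].
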